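\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\exc{\mathrm{exc}}

\begin{document}

\title[Kodaira dimension of Maxwell and caustic strata]{Kodaira dimension of Maxwell and caustic strata in the space of polynomial covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the birational type of the multiple intersections of the Maxwell stratum and the caustic in the moduli space of polynomials. Consider polynomials with $m_1$ simple critical values, $m_2$ values of caustic type and $k$ values of Maxwell type, where $m_1+m_2$ exceeds an absolute constant. We prove that their moduli space is uniruled if and only if $k\le m_1$ or $2k\le m_2$, and that it is of general type if and only if $k>m_1$ and $2k>m_2+1$. The proof produces an explicit pluricanonical form.
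\end{abstract}

\maketitle

\section{Introduction}

A point in the base of a $\mathrm{GL}(n)$ Hitchin system is an $n$-sheeted spectral cover $\{P(v,x)=0\}$ of a curve. The covers with colliding branch points form three divisors: the boundary, the Maxwell stratum and the caustic. D.~Korotkin and P.~Zograf~\cite{KZ} used the Bergman tau function to compute the class of a weighted sum of these divisors, and M.~Basok~\cite{Basok} computed the three classes separately. Formulas of the same kind for Hurwitz spaces can be found in~\cite{KL},~\cite{KKZ}.

Since the work of Harris and Mumford~\cite{HM}, a principal use of such formulas has been to decide whether a moduli space is uniruled or of general type. The space of all spectral covers is uniruled for trivial reasons, so the question concerns the deeper strata of the discriminant. We answer it for the covers $\{P(v)=x\}$ of the affine line, where $P$ is a polynomial of degree $n$. Here the boundary divisor is empty, and the other two divisors form the bifurcation diagram of the singularity $A_{n-1}$, see~\cite{LZ}. On their multiple intersections a polynomial has critical values of three kinds:

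1) A \textbf{simple value} is attained at one simple root of $P'$.

2) A \textbf{caustic value} is attained at one double root of $P'$.

3) A \textbf{Maxwell value} is attained at two simple roots of $P'$.

Let $\cP=\cP(m_1,m_2,k)$ be the space of polynomials with $m_1$ simple values, $m_2$ caustic values, $k$ Maxwell values and no other critical values, up to affine changes of the source and the target. Put
\[
n=1+m_1+2m_2+2k,\qquad r=m_1+m_2+k .
\]
The polynomials have degree $n$, and $\dim\cP=r-2$. Neither the critical points nor the critical values are ordered.

The degrees of such strata were computed by Lando and Zvonkine~\cite{LZv}, and their connected components were studied in~\cite{KhZ},~\cite{Vl}. For Hurwitz spaces with simple branching, results on the Kodaira dimension are due to Farkas~\cite{F} and Farkas and Mullane~\cite{FM}. Barros and Mullane~\cite{BM} found a sharp transition to general type for pointed hyperelliptic curves. In these works the covering curves have positive genus. We know of no earlier results of this type for the strata $\cP$, where the cover is rational and never acquires a node. Our main result is the following classification.

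\begin{thma}\label{thma:main}
There is an absolute constant $N_0$ such that for $m_1+m_2\ge N_0$ the space $\cP(m_1,m_2,k)$ is irreducible and the following holds.
\begin{enumerate}
\item If $k\le m_1$ or $2k\le m_2$, then $\cP$ is uniruled.
\item If $k>m_1$ and $2k=m_2+1$, then $\cP$ has non-negative Kodaira dimension but is not of general type.
\item If $k>m_1$ and $2k>m_2+1$, then $\cP$ is of general type.
\end{enumerate}
\end{thma}

For example, take $m_2=0$ and $2k<n-N_0$. Then the $k$-fold self-intersection of the Maxwell stratum is uniruled for $3k<n$ and of general type for $3k\ge n$.

Some lower bound on $m_1+m_2$ is necessary, because even polynomials form a unirational component of $\cP(1,0,k)$ for every $k$. We do not compute $N_0$, and we do not treat spectral covers of curves of positive genus.

Part (1) is elementary. The rest depends on an explicit formula. Let $\Omega$ be the standard volume form on the projective space of critical values. Let $\Theta$ be the interpolation determinant attached to the Maxwell values, and let $w_{xx'}$ be the rational exponents, both defined in Section~\ref{sec:form}.

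\begin{thma}\label{thma:form}
Let $m_1+m_2\ge N_0$, $k>m_1$ and $2k>m_2$. Then a power of
\begin{equation}\label{eq:eta}
\eta=\Omega\cdot\Theta^{3/2}\prod_{\{x,x'\}}(x-x')^{-w_{xx'}},
\end{equation}
where the product is over two-element sets of critical points, is a non-zero holomorphic pluricanonical form on every smooth projective model of $\cP$.
\end{thma}

For a generic polynomial the Bergman tau function is a power of the Vandermonde determinant of the critical points, and the last factor in~\eqref{eq:eta} is a weighted version of it. The factor $\Theta$ removes a pole that appears when two Maxwell values collide along both of their critical points. Our estimate for $\Theta$ follows the determinant method of Bombieri and Pila~\cite{BP}. Our treatment of ramified valuations is a form of the Reid--Tai argument, cf.~\cite{HM}.

In Section~\ref{sec:variety} we present the stratum by equations and prove the statements on irreducibility and uniruledness. In Section~\ref{sec:form} we construct $\eta$. Section~\ref{sec:clusters} contains the combinatorial inequalities that control its order of vanishing. In Section~\ref{sec:order} we prove both theorems.

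\section{Variety of labelled critical points}\label{sec:variety}

Let $X$ be a set of labels. It consists of $m_1$ \emph{simple} points, $m_2$ \emph{double} points and $2k$ \emph{paired} points, the last forming \emph{pairs} $\{a_i,b_i\}$. We use the same letter for a label and its position in $\C$. Put $\nu_x=2$ for double points and $\nu_x=1$ otherwise, and define $P$ up to an additive constant by
\[
P'(t)=n\prod_{x\in X}(t-x)^{\nu_x}.
\]
The expressions $f_i=(P(a_i)-P(b_i))/(a_i-b_i)^3$ are polynomials in the positions. If $a_i=b_i$, then $f_i$ vanishes only when a third point has the same position. Let
\[
Z=\{f_1=\dots=f_k=0\}\subset\P(\C^X/\C).
\]
A point of $Z$ has $r$ labelled critical values, one for each pair and one for each unpaired point. Let $G$ be the group of permutations of $X$ preserving the three kinds of points and the pairing. Throughout we assume that $m_1+m_2\ge3$.

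\begin{lemma}\label{lemma:Z}
(1) The critical values define a finite morphism $Z\to\P^{r-2}$, and $Z$ is a complete intersection of dimension $r-2$. The locus $Z^\circ$ where the values are distinct is dense, and $Z^\circ/G=\cP$.

(2) At a point of $Z$, regard the pairs as edges of a graph on the set of distinct positions. If this graph is a forest, then $Z$ is smooth at the point, and it is transversal to the linear space on which the coinciding points are kept together.
\end{lemma}

\begin{proof}
A polynomial with one critical value has one critical point. Hence the differences of values are sections of $\mathcal O(n)$ without common zeros on $Z$, and they define a finite morphism. Every component of $Z$ has dimension at least $r-2$, so it dominates $\P^{r-2}$. On $Z^\circ$ all positions are distinct, by the remark on $f_i$. This proves (1).

For (2), vary the distinct positions and the constant term of $P$. The variation $\dot P$ has degree less than $n$, and the variation of the value at $x$ is $\dot P(x)$. If all these numbers vanish, then $\dot P$ is divisible by $P'$, so the variation is a translation. Counting dimensions, we see that the values at distinct positions vary independently. For a forest the equations $P(a_i)=P(b_i)$ therefore have independent differentials on the linear space in question.
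\end{proof}

The group $G$ acts freely on a dense open subset of $Z$. Indeed, a general set of $r\ge3$ values has no affine symmetry, and an affine map fixing two unpaired points is the identity.

\begin{lemma}\label{lemma:irr}
The space $\cP$ is irreducible.
\end{lemma}

\begin{proof}
A complete intersection is connected in codimension one~\cite{H}. So it suffices to show that any two components of $Z$ containing a common divisor $T$ have the same image in $Z/G$. At a general point of $T$ at most two values coincide. By Lemma~\ref{lemma:Z} there are two cases, up to relabelling.

\textbf{1) $a_1=b_1$ on $T$.} Take points on the two components, close to a general point of $T$, with the same distinct critical values. The two covers are isomorphic outside a small disc that contains the two close values. Over this disc the connected component containing $a_1,b_1$ has one of the ramification types
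\[
(2,1,1\mid2,2),\qquad(3,1,1\mid2,2,1),\qquad(2,2,1\mid2,2,1),
\]
and all other components have degree at most two. Each of the three types determines a unique bicoloured plane tree. Thus the covers differ only in the way this component is glued along its boundary circle. All gluings are obtained from one of them by rotating the two values around each other. Hence the two covers lie in one component of $\cP$.

\textbf{2) $a_1=a_2=a$ and $b_1=b_2=b$ on $T$, with $a\ne b$ generically.} The equation $P(a_1)-P(a_2)=P(b_1)-P(b_2)$ shows that the normal cone of $Z$ along $T$ is
\[
\psi\cdot(a_1-a_2)^3=(b_1-b_2)^3,\qquad \psi=P'''(a)/P'''(b).
\]
We show that $\psi$ is not a cube in $\C(T)$. The cone is then integral over $\C(T)$, so only one component of $Z$ contains $T$.

Let $x,x'$ be two unpaired points. Suppose that both $(x-a)/(x-b)$ and $(x'-a)/(x'-b)$ are constant on $T$. Then four values coincide on the hyperplane section $\{x=x'\}$ of $T$, which contradicts the finiteness in Lemma~\ref{lemma:Z}. So we may assume that $(x-a)/(x-b)$ vanishes along a divisor of the normalization of $T$. At its general point only three values coincide, so no further point collides with $a$ or $b$. If $a=b$ there, then rescaling the equation $P(a)=P(b)$ gives $\int_0^1t^{2+\nu_x}(t-1)^2dt=0$, which is absurd. Hence $x=a\ne b$. By the proof of Lemma~\ref{lemma:Z}(2), the variety $T$ is smooth there and $x-a$ is a local parameter. Thus $\psi$ has a zero of order $\nu_x\in\{1,2\}$.
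\end{proof}

\begin{lemma}\label{lemma:uniruled}
If $k\le m_1$ or $2k\le m_2$, then $\cP$ is uniruled. If $2k=m_2+1$ and $k\ge2$, then $\cP$ is not of general type.
\end{lemma}

\begin{proof}
For $k=0$ the space is unirational, so let $k\ge1$. Write
\[
P'=Q_1Q_2^2\prod(t-a_i)(t-b_i),\qquad\deg Q_j=m_j .
\]
The $k$ equations $f_i=0$ are linear in $Q_1$ and quadratic in $Q_2$. A finite set of at least two points has finitely many affine symmetries. Hence a family of polynomials with fixed pairs, taken up to affine changes of the target, maps to $\cP$ with finite fibres.

Let $k\le m_1$, and consider the map that forgets $Q_1$. Its fibres are open subsets of linear spaces of dimension at least $m_1-k$. Either the general fibre has positive dimension, or $k=m_1$ and the map is birational onto the space of all pairs and all $Q_2$. In both cases $\cP$ is uniruled.

Now fix $Q_1$ and the pairs. We see that $\cP$ is covered by components $Y$ of intersections of $k$ quadrics in $\P^{m_2}$. If $Y$ has codimension $k'\le k$, it is a component of the intersection of $k'$ general linear combinations of these quadrics. Thus it is a component of a limit of smooth complete intersections of $k'$ quadrics. For $2k\le m_2$ these are Fano varieties, and every component of a limit of uniruled varieties is uniruled~\cite[IV.1]{Ko}. For $2k=m_2+1$ their plurigenera are at most one. The plurigenera of a component of the limit do not exceed those of the general fibre~\cite{T}, so $Y$ is not of general type. Since $\dim Y\ge k-1\ge1$, neither is $\cP$.
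\end{proof}

\section{The pluricanonical form}\label{sec:form}

From now on $k>m_1$ and $2k>m_2$. In particular $n\le7k$ and $3k\ge m_1+m_2$. We assume that $k$ exceeds a large absolute constant. All implied constants are absolute.

\subsection{The interpolation determinant}
A \emph{monomial} will mean a symmetric polynomial $(a+b)^i(a-b)^{2l}$. If the monomials are listed by increasing degree, the $j$-th one has degree $d_j^0=\lceil2\sqrt j\,\rceil-2$.

\begin{lemma}\label{lemma:Lambda}
There is a set $\Lambda=\{\lambda_1,\dots,\lambda_k\}$ of monomials, closed under division, such that $\det(\lambda_j(a_i,b_i))$ does not vanish identically on any component of $Z$. The degrees $d_1\le\dots\le d_k$ of these monomials satisfy $d_j\ge d_j^0$ and, with $W_j=d_1+\dots+d_j$,
\begin{equation}\label{eq:W}
d_k=2\sqrt k+O(k^{1/4}),\qquad W_k=\tfrac43k^{3/2}-\tfrac32k+O(k^{3/4}).
\end{equation}
\end{lemma}

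\begin{proof}
Order the couples of integers $0\le i<l$ by increasing $i+l$, and let $\Gamma_j$ be the graph whose edges are the first $j$ of them. It has at most $2\sqrt j+1$ vertices. Place these at distinct points $t_0,t_1,\ldots\in\C$ and put $T_i(t)=\prod_{h<i}(t-t_h)$. The symmetric polynomial
\[
\bigl(T_i(a)T_l(b)-T_l(a)T_i(b)\bigr)/(b-a)
\]
has degree $i+l-1$ and is non-zero at $(t_i,t_l)$. For $i'<l'$ it vanishes at $(t_{i'},t_{l'})$ unless $i'\ge i$ and $l'\ge l$. Hence the edges of $\Gamma_j$ impose independent conditions on symmetric polynomials of degree at most $d^0_j$.

Put $k_2=\lceil\sqrt k\,\rceil+1$ and $k_1=k-k_2$. Colour the vertices of $\Gamma_{k_1}$ black and those of a disjoint copy of $\Gamma_{k_2}$ white. Give each vertex the multiplicity equal to its valency, and add $m_1+2m_2$ to the multiplicity of one black vertex. The multiplicities $\nu$ sum to $n-1$, and $\sum(\nu+1)\le n$ for each colour. So there is a bicoloured plane tree with $n$ edges in which these vertices have valencies $\nu+1$ and all others are leaves. By the Riemann existence theorem it comes from a polynomial with two critical values, see~\cite{LZ}. Taking the edges of the two graphs as pairs, we get a point of $Z$.

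Let $H(D)$ be the number of conditions that its pairs impose in degree at most $D$. We have $H(d_j^0)\ge j$ for $j\le k_1$. Add one edge of $\Gamma_{k_2}$ to $\Gamma_{k_1}$. The resulting $k_1+1$ pairs are independent in degree $d_k^0+2$. Otherwise the image of the evaluation map would be the same in degrees $d_k^0$ and $d_k^0+2$, hence stable under multiplication by $a+b$ and $(a-b)^2$, hence everything. Multiplying by polynomials that separate the edges of $\Gamma_{k_2}$, we get $H(d_k^0+d_{k_2}^0+2)=k$.

By semicontinuity and Lemma~\ref{lemma:irr} these bounds hold at the generic point of $\cP$. Let $\Lambda$ be the set of standard monomials of the ideal of its pairs, for a monomial order refining the degree. Then $d_j=d_j^0$ for $j\le k_1$, and $d_j=d_j^0+O(k^{1/4})$ for the other $O(\sqrt k)$ indices. Finally, $d_1^0+\dots+d^0_{j^2}=\frac43j^3-\frac32j^2+\frac16j$, which gives~\eqref{eq:W}.
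\end{proof}

Let $\varphi$ be Euler's function. Define the absolute constants
\[
e_0=2\operatorname{lcm}\Bigl\{l\ge1\ \Big|\ \tbinom{\varphi(l)}2\le l\Bigr\},\qquad z=e_0+5,
\]
and put
\[
\Theta=\det(\lambda_j(a_i,b_i))\cdot\prod_{i=1}^k(a_i-b_i)^z .
\]
This polynomial has degree $W_k+zk$. It is translation invariant because $\Lambda$ is closed under division.

\subsection{The exponents}
Put $\iota=0$ if $2k=m_2+1$ and $\iota=1$ otherwise, and set
\[
\mu_1=\frac{m_1+1}{2k}\le\frac12,\quad\mu_2=\frac{m_2+1+\iota}{2k}\le1,\quad
\sigma=\sum_{j=1}^2\mu_j(1-\mu_j)\in[0,\tfrac12].
\]
Let $S\subset X$ contain $s_1$ simple, $s_2$ double and $q$ paired points. Define
\begin{gather*}
\nu=s_1+2s_2+q,\qquad n_S=\nu+1,\qquad u_j=s_j-\mu_jq,\\
h=\tfrac12\sum_j(u_j^2+u_j)\ge-\tfrac14,\qquad B=h+\tfrac\sigma2q .
\end{gather*}
Suppose that $s_j-Y_j$ is a binomial random variable with parameters $(q,\mu_j)$. Then $B$ is the expectation of $\sum_jY_j(Y_j+1)/2$. Since the $Y_j$ are integers,
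\begin{equation}\label{eq:B}
B\ge\max(0,\ s_1-q/2).
\end{equation}

The exponent $w_{xx'}$ depends only on the kinds of $x$ and $x'$. We denote the kinds by $1$ (simple), $2$ (double) and $*$ (paired):
\begin{gather*}
w_{11}=1,\qquad w_{12}=w_{22}=3,\\
w_{1*}=\tfrac32+\mu_1,\qquad w_{2*}=2+\mu_2,\qquad w_{**}=1-\mu_1^2-\mu_2^2+\eps .
\end{gather*}
They are chosen so that for every $S$
\begin{equation}\label{eq:wS}
\sum_{\{x,x'\}\subset S}w_{xx'}=\Bigl(s_1+s_2+\frac q2\Bigr)n_S-\nu-B+\eps\binom q2 .
\end{equation}
Both sides are quadratic in $(s_1,s_2,q)$, so it is enough to check this for $|S|\le2$. We define $\eps$ by
\begin{equation}\label{eq:eps}
\eps\binom{2k}2=B(X)-1+\frac32(W_k+zk).
\end{equation}
Since $B(X)=\iota+\sigma k$, equation~\eqref{eq:W} gives
\begin{equation}\label{eq:epsas}
2\eps k^2=2k^{3/2}+\Bigl(\sigma+\frac32z-\frac94\Bigr)k+O(k^{3/4}).
\end{equation}
In particular $\eps\sim k^{-1/2}$.

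Let $V$ be the space of linear forms in the $r$ critical values whose coefficients sum to zero. For a basis $y_1,\dots,y_{r-1}$ of $V$ put
\[
\Omega=y_1\cdots y_{r-1}\bigwedge_{i\ge2}d\log\frac{y_i}{y_1}
=\sum_i(-1)^{i-1}y_i\bigwedge_{j\ne i}dy_j .
\]
A change of basis multiplies $\Omega$ by a constant. This completes the definition of $\eta$ in~\eqref{eq:eta}. Equations~\eqref{eq:wS} and~\eqref{eq:eps} say that $\eta$ has degree zero in the positions. So a sufficiently divisible power $\eta^M$ is a non-zero rational pluricanonical form on $\cP$.

\section{Clusters of critical values}\label{sec:clusters}

A \emph{cluster} is a non-empty set $J$ of labelled values together with a partition of their critical points into non-empty subsets, called \emph{discs}. A disc is \emph{main} if it contains all $2k$ paired points. We write $p$ for the number of discs, $\kappa$ for the number of pairs, and $N=\sum_Sn_S\le14k$.

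A \emph{cell} is the set of pairs that join two given discs $S,S'$. Suppose that it contains $l$ pairs. If $S\ne S'$, its \emph{weight} is the least sum of $i/n_S+i'/n_{S'}$ over $l$ distinct points $(i,i')\in\Z_{\ge0}^2$. If $S=S'$, its weight is $(W_l+zl)/n_S$. Let $\theta\ge0$ be the total weight of the cells, and put
\begin{equation}\label{eq:Phi}
\Phi(J)=-1+\sum_S\frac{\nu+B-\eps\binom q2}{n_S}+\frac32\theta .
\end{equation}
We will see that $\Phi$ is a lower bound for the rate at which $\eta$ vanishes as the values of $J$ collide.

\begin{lemma}\label{lemma:theta}
With $z'=z-\frac12$ we have
\[
\theta\ge\frac{\frac43\kappa^{3/2}+z'\kappa}N-\sum_S\frac q{2n_S}-\frac{z'^2p\sqrt\kappa}{2N}.
\]
\end{lemma}

\begin{proof}
For each unordered couple $S,S'$ take a quadrant $\{\xi,\xi'\ge0\}$. For $S\ne S'$ give it the measure $n_Sn_{S'}\,d\xi\,d\xi'$ and put $F=\xi+\xi'$. For $S=S'$ give it the measure $\frac12n_S^2\,d\xi\,d\xi'$ and put $F=\xi+\xi'+z'/n_S$. Tile the quadrant by rectangles of mass one, with sides $1/n_S,\,1/n_{S'}$ in the first case and $1/n_S,\,2/n_S$ in the second. Each lattice point or monomial counted in $\theta$ selects one rectangle. The union of these rectangles has mass $\kappa$, and the integral of $F$ over it is $\theta+\sum_Sq/(2n_S)$.

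For any $T\ge0$ this integral is at least $\kappa T-\int(T-F)_+$, where we now integrate over all the quadrants. Since $(T-y)_+^3\le T^3-3T^2y+3Ty^2$ for $y\ge0$,
\[
\int(T-F)_+\le\frac{N^2T^3}{12}-\frac{z'NT^2}4+\frac{z'^2pT}4 .
\]
Take $T=2\sqrt\kappa/N$.
\end{proof}

\begin{lemma}\label{lemma:Phi}
Every cluster satisfies $\Phi\ge0$. Moreover:
\begin{enumerate}
\item If $p\ge2$ and $|J|\ge2$, then $\Phi\ge p/20$.
\item If $p=1$ and the disc $S$ is main, missing $i_1$ simple and $i_2$ double points, then $n_S\Phi=\binom{i_1+1}2+\binom{i_2+1}2+\iota i_2$.
\item If $p=1$ and the disc $S$ is not main, then $n_S\Phi\to\infty$ uniformly as $n_S\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A single pair lying in two discs has $\Phi=0$. All other clusters fall under one of the following cases.

\textbf{1) Several discs, $N$ large.} Here $o(\cdot)$ refers to $N\to\infty$, which forces $k\to\infty$. Put $\alpha=(1+\mu_1+2\mu_2)^{-1}$. Then $q-\alpha n_S=-\alpha(1+u_1+2u_2)$, and the square of this is $O(1+B)$. Therefore
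\[
\sum_S\frac{q^2}{n_S}-\frac{4\kappa^2}N=\min_t\sum_S\frac{(q-tn_S)^2}{n_S}=O\Bigl(\sum_S\frac{1+B}{n_S}\Bigr).
\]
Since $\kappa\le k$, equation~\eqref{eq:epsas} gives $2\eps\kappa^2\le2\kappa^{3/2}+(\sigma+\frac32z-\frac94+o(1))\kappa$. Combining these two bounds with Lemma~\ref{lemma:theta} we obtain
\begin{equation}\label{eq:large}
\Phi\ge-1+\sum_S\frac{\nu-\frac34q+(1-o(1))B}{n_S}+\Bigl(\frac34-\frac\sigma2\Bigr)\frac{2\kappa}N-o(p).
\end{equation}
Each term of the sum is at least $1/8$. This proves (1) for $p\ge16$.

If $p<16$, the discs with $n_S\ge\sqrt N$ have total degree $N-o(N)$. So one of them satisfies $q/n_S\le2\kappa/N+o(1)$. Since $B\ge\frac\sigma2q-\frac14$, its term and the term $(\frac34-\frac\sigma2)\frac{2\kappa}N$ in~\eqref{eq:large} add up to at least $1-o(1)$. Hence $\Phi\ge(p-1)/8-o(1)\ge p/20$.

\textbf{2) Several discs, $N$ bounded.} As $k\to\infty$, the term of $S$ in~\eqref{eq:Phi} is at least $\frac\nu{\nu+1}-o(1)$, with no error if $q\le1$. So it is at least $1/2$, which proves (1) for $p\ge3$. Let $p=2$ and $|J|\ge2$. Either one disc has $\nu\ge2$ and $\Phi\ge\frac16-o(1)$, or both discs are simple points and $\Phi=1$.

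\textbf{3) One disc.} Now $n_S\Phi=h-1+g(\kappa)$, where
\[
g(\kappa)=\sigma\kappa-\eps\binom{2\kappa}2+\frac32(W_\kappa+z\kappa).
\]
By~\eqref{eq:eps} we have $g(k)=1-\iota$. For a main disc $u_1=-1-i_1$ and $u_2=-1-\iota-i_2$, which gives (2). For $\kappa=0$ we have $n_S\Phi=\binom{s_1+1}2+\binom{s_2+1}2-1\ge0$.

For $1\le\kappa\le0.8k$ we have $\eps\sqrt\kappa\le1$ and $W_\kappa\ge\frac43\kappa^{3/2}-2\kappa$, so $g(\kappa)\ge z\kappa$. For $0.8k<\kappa\le k$, equation~\eqref{eq:W} gives
\[
g(\kappa)-g(\kappa-1)=\sigma-\eps(4\kappa-3)+\tfrac32(d_\kappa+z)\le-\sqrt k/10 .
\]
Hence $n_S\Phi\ge h-1+\min(z\kappa,\sqrt k/10)>0$ for $1\le\kappa<k$. Since $n_S\le1+|u_1|+2|u_2|+7\kappa$, statement (3) follows.
\end{proof}

\begin{lemma}\label{lemma:small}
Let $N$ be bounded and let $k$ be large in terms of the bound. Let $S$ be a disc with at least two points.
\begin{enumerate}
\item If $S$ contains a pair, then $n_S\Phi>e_0$.
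\item Otherwise $n_S\Phi\ge\max(1,s_1,s_2)$. Moreover, $n_S\Phi\ge l$ if $S$ contains $l$ paired points whose partners lie in one disc.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bounds for the terms of~\eqref{eq:Phi} from case 2) above. If $S$ contains a pair, then $\theta\ge z/n_S$, so $n_S\Phi\ge\frac32z-1-o(1)>e_0$. Now suppose that it does not.

If $q=0$, then $n_S\Phi\ge\binom{s_1+1}2+\binom{s_2+1}2-1\ge\max(s_1,s_2)$.

If $q=1$, the disc of the partner contributes at least $1/2$. By~\eqref{eq:B} we get $n_S\Phi\ge\frac12s_1+s_2+B\ge s_1+s_2$.

If $q\ge2$, the discs of the partners contribute at least $\frac q{q+1}-o(1)$. By~\eqref{eq:B},
\[
n_S\Phi\ge q-1+B+\tfrac q{q+1}(s_1+2s_2)-o(1)\ge\tfrac53s_1+\tfrac43s_2-o(1).
\]
So $n_S\Phi\ge s_1+s_2$. If the partners lie in at least two discs, then also $n_S\Phi\ge n_S-1-o(1)\ge1$. Finally, suppose that $l\ge2$ partners lie in one disc $S'$. Then
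\[
\Phi\ge1-\frac1{n_S}-\frac1{n_{S'}}+\frac{3(l-1)}{2\max(n_S,n_{S'})}-o(1).
\]
Since $n_S,n_{S'}\ge l+1$, this gives $n_S\Phi\ge l+\frac12\min(1,n_S/n_{S'})-o(1)\ge l$.
\end{proof}

\section{The order of vanishing of $\eta$}\label{sec:order}

Let $E$ be a prime divisor on a smooth projective model of $\cP$, and put
\[
A=1+\tfrac1M\operatorname{ord}_E\eta^M .
\]
Let $L$ be the function field of a component of $Z$. It is a Galois extension of $\C(\cP)$ whose group is a subgroup of $G$. Extend $\operatorname{ord}_E$ to a valuation $v$ of $L$, with value group $\frac1e\Z$, and then to an algebraic closure of $L$. The inertia group is cyclic of order $e$. It has a generator $\gamma$ such that
\begin{equation}\label{eq:inertia}
\gamma(f)/f\ \text{ has residue }\ \exp(2\pi i\,v(f))\qquad\text{for all }f\in L^* .
\end{equation}

Normalize the positions so that all are integral and two of them are $0$ and $1$. For $x\in X$ and $\rho\ge0$ put
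\[
\tau_x(\rho)=\rho+\sum_{x'\in X}\nu_{x'}\min(\rho,v(x-x')).
\]
If $v(x-x')\ge\rho$, then $\tau_x=\tau_{x'}$ on $[0,\rho]$, and integrating $P'$ gives $v(P(x)-P(x'))\ge\tau_x(\rho)$. Call $S=\{x'\mid v(x-x')\ge\rho\}$ the disc of $x$ at \emph{time} $\tau=\tau_x(\rho)$, and call $\rho$ its \emph{depth}. Thus
\begin{equation}\label{eq:dtau}
d\tau=n_S\,d\rho .
\end{equation}
At time $\tau$, group the critical values by the relation $v(y-y')\ge\tau$. Each class, together with its discs, is a cluster in the sense of Section~\ref{sec:clusters}. The clusters and discs change only at finitely many times and depths, all in $\frac1e\Z$. At time $0$ the only disc is $X$.

Let $V^\tau\subset V$ be spanned by the differences of values in a common cluster at time $\tau$. This filtration is $\gamma$-stable and defined over $\mathbb Q$. Choose an adapted basis $y_i$ of eigenvectors for the permutation $\gamma$. Let $\tau_i$ be the level of $y_i$, so that $v(y_i)\ge\tau_i$, and put
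\[
\exc=\sum_i(v(y_i)-\tau_i).
\]

\begin{lemma}\label{lemma:A}
We have $\displaystyle A\ge\exc+\int_0^\infty\sum_J\Phi(J)\,d\tau$, where $J$ runs over the clusters at time $\tau$.
\end{lemma}

\begin{proof}
Each form $d\log f$ has at most a logarithmic pole. Also, a generator of the logarithmic top forms remains a generator after a finite extension in characteristic zero. So the contribution of $\Omega$ to $A$ is at least
\[
\sum_iv(y_i)=\exc+\int_0^\infty\dim V^\tau\,d\tau=\exc+\int_0^\infty\sum_J(|J|-1)\,d\tau .
\]
By~\eqref{eq:dtau}, $v(x-x')$ is the integral of $d\tau/n_S$ over the time during which $x,x'$ share a disc $S$. In view of~\eqref{eq:wS} it remains to show that $v(\Theta)\ge\int\sum_J\theta(J)\,d\tau$. The factor $\prod(a_i-b_i)^z$ accounts for the terms $zl/n_S$, so we omit them from the weights.

Consider a cell with $l$ pairs at time $\tau$. Let $\xi,\xi'$ be coordinates in its discs, centred at critical points and rescaled to depth zero. If the discs differ, call a polynomial in $\xi,\xi'$ admissible if its coefficients are integral. If they coincide, use the same coordinate for both points, and call a polynomial admissible if it is an integral combination of the $\lambda_j(\xi,\xi')$. We claim that the determinant of the values of $l$ admissible polynomials at these pairs has valuation at least the integral over $[\tau,\infty)$ of the total weight of the subcells.

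For large $\tau$ each cell is a single pair of weight zero, and the claim is clear. We argue backwards in time. On an interval of length $\Delta$ without changes, the Cauchy--Binet formula writes the determinant as an integral combination of determinants of $l$ distinct monomials. Rescaling the coordinates extracts from each of them a factor of valuation at least $\Delta$ times the weight of the cell. When a cell splits, we use the Laplace expansion along its subcells. Recentring is an integral translation, so it preserves admissibility. This proves the claim, and its case $\tau=0$ is the required bound.
\end{proof}

\begin{lemma}\label{lemma:e}
If $\exc\le1$, then $e\le e_0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ has a cycle of length $l\ge2$ on the values. Then a primitive $l$-th root of unity is an eigenvalue on some graded piece of $V$. Since this piece is defined over $\mathbb Q$, all $\varphi(l)$ primitive roots occur in it. By~\eqref{eq:inertia} the corresponding numbers $v(y_i)-\tau_i\ge0$ are distinct and congruent modulo $\frac1l\Z$. Hence $\binom{\varphi(l)}2\le l$. An element of $G$ fixing all values has order at most two, so $e$ divides $e_0$.
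\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:form}]
We must show that $A\ge1$ for every $E$. Assume that $A\le1$. Since $\Phi\ge0$, Lemmas~\ref{lemma:A} and~\ref{lemma:e} give $\exc\le1$ and $e\le e_0$. Let $S_0$ be the last main disc, and let $\tau_0,\rho_0\ge0$ be its final time and depth. Below, ``bounded'' means bounded by an absolute constant independent of $N_0$.

\textbf{1) Most points are separated after the time $\tau_0$.} Each configuration of clusters lasts for a time of at least $1/e$. Hence $\sum_J\Phi(J)\le e_0$ for all $\tau>0$. A disc $S$ with at least two points that occurs at a positive time persists over an interval of depths of length at least $1/e$. By~\eqref{eq:dtau}, at some moment its cluster satisfies
\begin{equation}\label{eq:moment}
n_S\Phi\le e_0 .
\end{equation}
By Lemma~\ref{lemma:Phi}, a main disc therefore misses at most $e_0$ points, all other discs have bounded size, and every cluster has a bounded number of discs. So Lemma~\ref{lemma:small} applies to all clusters at times $\tau>\tau_0$. Those with $|J|\ge2$ have $\Phi$ bounded away from zero, so their number is bounded. Also, by~\eqref{eq:moment} and Lemma~\ref{lemma:small}(1), no disc contains a pair after the time $\tau_0$. That is,
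\begin{equation}\label{eq:pairs}
v(a_i-b_i)=\rho_0\quad\text{for all }i .
\end{equation}

\textbf{2) An invariant coordinate.} Consider the values whose critical points lie in $S_0$ and which are alone in their clusters for all $\tau>\tau_0$. They form a $\gamma$-stable set that omits a bounded number of values. The forms in $V$ supported on this set inject into the graded piece of level $\tau_0$. If $\gamma$ has $j$ non-trivial cycles on the set, then this piece has at least $j-1$ eigenvalues equal to $1$ and at least $j$ other eigenvalues. By~\eqref{eq:inertia} we get $\exc\ge(j-1)/e$. Hence $\gamma$ moves a bounded number of values.

For large $N_0$ it follows that $\gamma$ fixes two unpaired points $x',x''\in S_0$ with $v(x'-x'')=\rho_0$. Put $\tilde x=(x-x')/(x''-x')\in L$. Then $\gamma$ acts on the functions $\tilde x$ by permuting the labels, and $S_0=\{x\mid v(\tilde x)\ge0\}$.

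\textbf{3) The case $\rho_0>0$.} There is a point $x\notin S_0$. Let $v(\tilde x)=-\rho$, and let $l$ be the length of the orbit of $x$. By~\eqref{eq:inertia} we have $l\rho\in\Z$. At depths in $(\rho_0-\rho,\rho_0]$ the main disc $S$ misses the whole orbit. Lemma~\ref{lemma:Phi}(1),(2) then gives $n_S\Phi\ge l$, so $A\ge l\rho\ge1$. If $x$ is a double point and $\iota=1$, the same argument gives $A\ge2$, contrary to our assumption. Thus
\begin{equation}\label{eq:double}
\text{if $\iota=1$, then all double points lie in $S_0$.}
\end{equation}

\textbf{4) The case $\rho_0=0$, $e>1$.} All $\tilde x$ are integral, and $\gamma$ acts trivially on the residue field. So for a point $x$ with an orbit of length $l\ge2$ the number $\rho_x=v(\tilde x-\gamma\tilde x)$ is positive. By~\eqref{eq:inertia} it is at least $1/l$. Choose such a point with the least $\tau_x(\rho_x)$. Up to that time every orbit lies in one disc. Hence the disc $S$ of $x$ contains $l$ points of the same kind, and if they are paired, then their partners lie in one disc. Lemma~\ref{lemma:small} gives $n_S\Phi\ge l$, and so $A\ge l\rho_x\ge1$.

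\textbf{5) The case $\rho_0=0$, $e=1$.} If $v(x-x')>0$ for two points, then $v(x-x')\ge1$, and Lemma~\ref{lemma:small} gives $A\ge1$. Otherwise all differences $x-x'$ are units, while $\Theta$ and $\Omega$ are regular. Since $L$ is unramified over $E$, the form $\eta^M$ is regular along $E$, that is, $A\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:main}]
Irreducibility and parts (1) and (2) follow from Lemmas~\ref{lemma:irr} and~\ref{lemma:uniruled} and Theorem~\ref{thma:form}. For part (3) we have $\iota=1$.

Let $Y$ be the projective variety of configurations of the paired and double points, not all equal, modulo affine maps and relabelling. Choose a smooth projective model $\widetilde\cP$ on which forgetting the simple points is a morphism $\phi:\widetilde\cP\to Y$. The equations $f_i=0$ are linear in $Q_1$, so positive-dimensional general fibres of $\phi$ would make $\cP$ uniruled. This is excluded by Theorem~\ref{thma:form}. Hence $\phi$ is generically finite onto its image.

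The polynomial $\prod(a_i-b_i)^2$ defines an ample $\mathbb Q$-Cartier divisor $D$ on $Y$ that does not contain this image. So $\phi^*D$ is effective and big. Suppose that $A=1$ for a prime divisor $E\subset\widetilde\cP$. By~\eqref{eq:pairs} and~\eqref{eq:double}, each $v(a_i-b_i)$ is the least valuation of a difference among the paired and double points. This means that $\phi(E)\not\subset D$. Therefore the holomorphic form $\eta^M$ vanishes along every component of $\phi^*D$. It follows that $K_{\widetilde\cP}$ is big.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} I.~Barros, S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, arXiv:2106.13774.

\bibitem{Basok} M.~Basok, \emph{Discriminant and Hodge classes on the space of Hitchin's covers}, arXiv preprint, 2019.

\bibitem{BP} E.~Bombieri, J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

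\bibitem{F} G.~Farkas, \emph{Effective divisors on Hurwitz spaces}, arXiv:1804.01898.

\bibitem{FM} G.~Farkas, S.~Mullane, \emph{On the Kodaira dimension of Hurwitz spaces}, arXiv:2101.12264.

\bibitem{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--86.

\bibitem{H} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem{KL} M.~Kazarian, S.~Lando, \emph{Thom polynomials for maps of curves with isolated singularities}, arXiv:0706.1523.

\bibitem{KhZ} A.~Khovanskii, S.~Zdravkovska, \emph{Branched covers of $S^2$ and braid groups}, J. Knot Theory Ramifications 5 (1996), 55--75.

\bibitem{KKZ} A.~Kokotov, D.~Korotkin, P.~Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. 227 (2011), 586--600.

\bibitem{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

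\bibitem{KZ} D.~Korotkin, P.~Zograf, \emph{Tau functions, Hodge classes and discriminant loci on moduli spaces of Hitchin's spectral covers}, J. Math. Phys. 59 (2018), 091412.

\bibitem{LZ} S.~Lando, A.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{LZv} S.~Lando, D.~Zvonkine, \emph{On multiplicities of the Lyashko--Looijenga mapping on discriminant strata}, Funct. Anal. Appl. 33 (1999), 178--188.

\bibitem{T} S.~Takayama, \emph{On the invariance and the lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. 16 (2007), 1--18.

\bibitem{Vl} L.~Vladimirov, \emph{Topological classification of univariate sparse polynomials via tropical geometry}, arXiv:2610.15550.

\end{thebibliography}

\end{document}
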